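# Bias in the Representative Volume Element method: double the period

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Representative Volume Element (RVE) method approximates the homogenized coefficient $a_{\rm hom}$ of a random medium by the effective coefficient $\bar a$ of a sample of period $L$. For Gaussian media with periodized covariance, Clozeau, Josien, Otto and Xu proved that the bias of this method is $O(L^{-d})$. We give a short, self-contained proof. It interpolates between the ensembles of period $L$ and $2L$ on a single torus and sums over dyadic periods. It needs neither a two-scale expansion nor large-scale regularity theory, and it also covers $d=2$ and non-symmetric coefficients. We then recover their asymptotics for the $L$-derivative of the bias, by writing this derivative as a flux through a slab.

## 1. Introduction and statement of the result

### 1.1. The RVE method

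Let $d\ge2$. We consider coefficient fields $a$ on $\mathbb R^d$ that are $\lambda$-uniformly elliptic:
$$\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad \xi\cdot a(x)\xi\ge|a(x)\xi|^2 .\tag{1}$$
Suppose $a$ lives on the torus $\mathbb T_L=\mathbb R^d/L\mathbb Z^d$. The corrector $\phi$ in direction $\xi$ is the periodic function of mean zero for which $E:=\xi+\nabla\phi$ satisfies $\nabla\cdot aE=0$. The RVE method computes
$$\bar a\xi:=L^{-d}\int_{\mathbb T_L}aE .\tag{2}$$
The matrix $\bar a$ does not change if we dilate $a$, or if we regard $a$ as $2L$-periodic.

For a stationary ergodic ensemble $\langle\cdot\rangle$ on $\mathbb R^d$, the field $\nabla\phi$ is instead the stationary, centered, square-integrable solution, and $a_{\rm hom}\xi:=\langle aE\rangle$; see [JKO, Ch. 7].

### 1.2. Earlier work on the bias

The bias is the difference between $a_{\rm hom}$ and the expectation of $\bar a$. Qualitative convergence of periodic approximations is classical [BP]. For independent conductances on $\mathbb Z^d$, Gloria, Neukamm and Otto [GNO] bounded the bias by $L^{-d}$ up to a logarithmic factor.

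The sharp rate for Gaussian media is due to Clozeau, Josien, Otto and Xu [CJOX], and we know of no other proof. They differentiate in $L$ by Price's formula and meet a divergent lattice sum. To handle it they use:

- a massive approximation and a re-summation;
- growth estimates on second-order correctors, based on weighted annealed Calderón–Zygmund theory;
- a pointwise second-order expansion of the Green function, based on large-scale Lipschitz estimates.

The comparison of $L$ with $2L$ produces no lattice sum, so these steps disappear from the proof of the rate. This comparison, and the flux representation in Proposition 1, appear to be new.

Other ingredients are adapted from earlier work, and we prove them in full.

- The use of Price's formula, the kernel $K$ below, and differentiation after rescaling to a fixed torus come from [CJOX].
- The proof of Lemma 2 follows Josien and Otto [JO] and Bella and Otto [BO]. Annealed Calderón–Zygmund estimates originate in [DO].
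- That stationarity alone yields annealed Green function bounds is due to Delmotte and Deuschel [DD]. Lemma 3 is closest to the arguments of [CN, MO, CGO].
- Converting weak into strong control of harmonic functions (Lemma 7) goes back to [BGO1, Lemma 4] and is also central in [CJOX]. Our treatment of dipoles in Section 5 is in the spirit of [BGO2].
- Telescoping over dyadic scales is a familiar device, for instance in the massive parameter.

### 1.3. Assumptions and formulation of the result

**Assumption 1.** Let $a(x)=A(g(x))$. Here $g$ is a centered stationary Gaussian field, whose covariance $c$ vanishes at infinity and satisfies $|\nabla^2c(x)|\le C(1+|x|)^{-d-2-2\alpha}$ for some $\alpha>0$. The map $A\in C^2(\mathbb R;\mathbb R^{d\times d})$ satisfies (1), and $A',A''$ are bounded.

This is the assumption of [CJOX]. By integration,
$$|\nabla^kc(x)|\lesssim(1+|x|)^{-d-k-2\alpha}\qquad(k=0,1,2).\tag{3}$$
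The periodized ensemble $\langle\cdot\rangle_L$ is the centered stationary Gaussian ensemble with covariance
$$c_L(x):=\sum_{k\in\mathbb Z^d}c(x+Lk).\tag{4}$$

**Theorem 1.** *Let $d\ge2$ and let Assumption 1 hold. There is $C<\infty$ such that*
$$|\langle\bar a\rangle_L-a_{\rm hom}|\le CL^{-d}\qquad\text{for all }L\ge1.\tag{5}$$

For $d>2$ and symmetric $A$ this is [CJOX, Theorem 1]. Its proof occupies Subsections 3.1–3.3 and Section 4. The rest of the paper concerns the refinement, Theorem 2.

## 2. Theorem 1: main idea and refinement

### 2.1. Doubling the period

Change the covariance by a function $w$. To first order, the expectation of $\bar a$ changes by the integral of $w$ against a kernel of size $|z|^{-d}$.

The difference $c_L-c$ has a bump at every nonzero point of $L\mathbb Z^d$, which leads to the divergent sum $\sum_{k\ne0}|Lk|^{-d}$. But $c_L$ and $c_{2L}$ both live on $\mathbb T_{2L}$. There, their difference has just $2^d-1$ bumps, each at distance at least $L$ from the origin. Hence
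$$|\langle\bar a\rangle_L-\langle\bar a\rangle_{2L}|\lesssim L^{-d},$$
which is summable over dyadic periods.

### 2.2. Refinement

Fix unit vectors $\xi,\xi^*$ and set $M(L):=\xi^*\cdot\langle\bar a\rangle_L\xi$. Let $E^*=\xi^*+\nabla\phi^*$ be the analogue of $E$ for the transposed field $a^*$. Write $a'=A'(g)$, $a''=A''(g)$ and
$$X:=a'E,\qquad X^*:=(a')^*E^*.$$

Now let $A$ be symmetric, and let $\phi_i,E_i$ correspond to $\xi=e_i$. The second-order corrector $\phi_{ij}$ is the periodic solution of mean zero of
$$-\nabla\cdot aE_{ij}=e_j\cdot(aE_i-\bar ae_i),\qquad E_{ij}:=\phi_ie_j+\nabla\phi_{ij}.\tag{6}$$
Put $Y_i=X\cdot E_i$ and $Y_{ij}=X\cdot E_{ij}$, and define $Y_i^*,Y^*_{ij}$ with $X^*$ in place of $X$. Set
$$\mathcal Q_{L,ijm}(z):=-z_m\big\langle Y_i^*(0)Y_j(z)\big\rangle_L+\big\langle Y^*_{im}(0)Y_j(z)-Y_i^*(0)Y_{jm}(z)\big\rangle_L.\tag{7}$$
Let $G_T$ be the fundamental solution of $\frac1T-\nabla\cdot a_{\rm hom}\nabla$. Repeated indices are summed.

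**Theorem 2.** *Let $d>2$, let Assumption 1 hold, and let $A$ be symmetric. The limit*
$$\Gamma_{ijmn}:=\lim_{T\uparrow\infty}\sum_{k\in\mathbb Z^d\setminus\{0\}}k_n\partial_{ijm}G_T(k)$$
*exists. Both expectations in (7) are bounded uniformly in $z$ and $L$. They converge pointwise as $L\uparrow\infty$, and the resulting limit $\mathcal Q$ of $\mathcal Q_L$ depends only on the whole-space ensemble. Moreover,*
$$\lim_{L\uparrow\infty}L^{d+1}M'(L)=\Gamma_{ijmn}\int_{\mathbb R^d}\mathcal Q_{ijm}(z)\,\partial_nc(z)\,dz.\tag{8}$$

This is [CJOX, Theorem 2], up to one sign. In the arXiv version of [CJOX], the second expectation in (7), called $\langle Q^{(2)}\rangle_L$ there, is printed with the opposite sign. We take this to be a misprint. The sign in (7) is the one obtained from the expansion $\mathcal E(x,y)$ in their Subsection 3.2 at $(x,y)=(0,z)$, since third derivatives of the fundamental solution are odd.

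## 3. Structure of the proof

### 3.1. Notation and classical facts

We write $\|\cdot\|_p$ for the $L^p$ norm in probability, and $[f]_R(x)$ for the root mean square of $f$ over $B_R(x)$. On a torus, $|x-y|$ is the torus distance. A random field is *stationary* if it is a shift-covariant function of $g$.

A centered stationary Gaussian ensemble on $\mathbb T=\mathbb T_L$, $L\ge1$, is *admissible* if its covariance $\mathsf c$ satisfies
$$\sup|\nabla^2\mathsf c|+\int_{\mathbb T}\sup_{B_2(z)}|\mathsf c|\,dz\le C_0 .\tag{9}$$
This condition is convex in $\mathsf c$. We fix $C_0$ so that it holds for $c_L$ on $\mathbb T_L$ and on $\mathbb T_{2L}$, and for $c_{sL}(s\,\cdot)$ on $\mathbb T_L$ when $\frac12\le s\le2$. Constants in $\lesssim$ depend only on $d$, $\lambda$, the constants in Assumption 1, and the exponents displayed.

Let $Pf:=\nabla v$, where $v$ is the periodic solution of $\nabla\cdot(a\nabla v-f)=0$. The operator $P$ has norm at most $1/\lambda$ on $L^2(\mathbb T)$, and its adjoint $P^*$ belongs to $a^*$. Off the diagonal its kernel is $\nabla\nabla G(x,y)$, the mixed derivative of the periodic Green function of mean zero.

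We use the following classical facts; see [GM] for the elliptic ones.

* **Caccioppoli and hole filling.** For $a$-harmonic $u$ and any constant $k$, we have $R[\nabla u]_R\lesssim[u-k]_{2R}$. There is $\beta>0$ such that $[\nabla u]_1\lesssim R^{d/2-\beta}[\nabla u]_R$ for $R\ge1$.
* **Schauder theory.** By Kolmogorov's criterion, the $C^{\vartheta}(B_1)$ norms of $g$ with $\vartheta<1$ have all moments, uniformly over admissible ensembles. For $a$-harmonic $u$ we have $|\nabla u(0)|\le C(a)[\nabla u]_1(0)$, with $C(a)$ polynomial in the $C^{1/2}(B_1)$ norm of $a$. Moreover, $P$ is bounded on $C^\vartheta(\mathbb T)$ for $0<\vartheta\le\frac12$, and $|\nabla\nabla G(x,y)|\le C(a,L)|x-y|^{-d}$. These last constants are polynomial in the Hölder norm of $a$, and we use them only for fixed $L$.

A Hölder field that vanishes at $x$ is a limit, in a weaker Hölder norm, of fields that vanish near $x$. Hence for Hölder continuous $\theta$ and $f$,
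$$P(\theta f)(x)-\theta(x)Pf(x)=\int_{\mathbb T}(\theta(y)-\theta(x))\nabla\nabla G(x,y)f(y)\,dy.\tag{10}$$

Given $f$, let $v$ be the function of mean zero with $\nabla v=Pf$, and put $j=a\nabla v-f$. Define $v^*,j^*$ from $f^*$ and $a^*$ in the same way. Since $j$ and $j^*$ are divergence-free, the *Wronskian*
$$\mathcal W:=v^*j-vj^*$$
has divergence $\nabla v\cdot f^*-\nabla v^*\cdot f$. Testing with a smooth periodic $\theta$ and using (10) gives Green's identity
$$\int_{\mathbb T}\nabla\theta\cdot\mathcal W=\iint(\theta(y)-\theta(x))\,f^*(x)\cdot\nabla\nabla G(x,y)f(y)\,dx\,dy.\tag{11}$$
By approximation, (11) holds for $f,f^*\in L^2$. It also holds for the *dipoles* $v=b\cdot\nabla_yG(\cdot,y)$ and $v^*=b^*\cdot\nabla_xG(x,\cdot)$, which correspond to $f=b\delta_y$ and $f^*=b^*\delta_x$, provided $\nabla\theta$ vanishes near the two poles.

### 3.2. Four ingredients

For an admissible ensemble and a Lipschitz function $w$ on $\mathbb T$, define
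$$\mathcal K[w]:=\kappa\,w(0)-\int_{\mathbb T}(w(z)-w(0))K(z)\,dz,\tag{12}$$
where
$$\kappa:=\langle\tfrac12E^*\cdot a''E-X^*\cdot PX\rangle,\qquad K(z):=\langle X^*(0)\cdot\nabla\nabla G(0,z)X(z)\rangle .$$

**Lemma 1 (interpolation).** *Let $c^0,c^1$ be admissible covariances on the same torus. Let the subscript $t$ refer to the covariance $(1-t)c^0+tc^1$. Then*
$$\xi^*\cdot(\langle\bar a\rangle_1-\langle\bar a\rangle_0)\xi=\int_0^1\mathcal K_t[c^1-c^0]\,dt.$$

**Lemma 2 (moments).** *For every admissible ensemble and every $p<\infty$, we have $\|E\|_p\lesssim1$. For deterministic $h$ and $f\in\{E,aE\}$,*
$$\Big\|\int_{\mathbb T}h\cdot(f-\langle f\rangle)\Big\|_p\lesssim\|h\|_{L^2(\mathbb T)}.\tag{13}$$

**Lemma 3 (Green function).** *There is $r>2$ such that, for every admissible ensemble,*
$$\big\|[\nabla\nabla G(\cdot,y)]_R(x)\big\|_r\lesssim R^{-d}\qquad\text{if }4R\le|x-y|\text{ and }R\le L/8,\tag{14}$$
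*and $\|\nabla\nabla G(x,y)\|_{r/2}\lesssim|x-y|^{-d}$ for all $x\neq y$.*

Both lemmas also apply to $a^*$. Since $r/2>1$, Hölder's inequality and the energy estimate give
$$|\kappa|\lesssim1,\qquad|K(z)|\lesssim|z|^{-d}.\tag{15}$$

The last ingredient is qualitative. Fix any sequence $L\uparrow\infty$. The laws $\langle\cdot\rangle_L$ are tight for locally uniform convergence, and $c_L\to c$. By Skorokhod's theorem we may therefore assume that $g_L\to g$ locally uniformly, almost surely.

For stationary fields $f_L$ of $g_L$ and $f$ of $g$, we write $f_L\to f$ if $\|f_L(0)-f(0)\|_2\to0$. On the whole space, $Pf$ is the centered stationary potential field for which $aPf-f$ is divergence-free. Let $\mathcal I:=\nabla\Delta^{-1}$ on $\mathbb T_L$, with $\mathcal I1=0$.

**Lemma 4 (infinite period).** *If $f_L\to f$, then $f_L(x)\to f(x)$ in $L^2$ for every $x$. Moreover $Pf_L\to Pf$ and $\|\mathcal If_L\|_2=o(L)$. In particular, the fields $E=\xi-P(a\xi)$ converge, and $\langle\bar a\rangle_L\to a_{\rm hom}$.*

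### 3.3. Proof of Theorem 1

Apply Lemma 1 on $\mathbb T_{2L}$ with $c^0=c_{2L}$ and $c^1=c_L$. Their difference is
$$w=\sum_{k\in\mathbb Z^d\setminus2\mathbb Z^d}c(\cdot+Lk).$$
By (3) we have
$$|w(0)|\lesssim L^{-d},\qquad \sup_{B_{L/2}}|\nabla w|\lesssim L^{-d-1},\qquad\int_{\mathbb T_{2L}}|w|\lesssim1.$$
Split the integral in (12) at $|z|=L/2$ and use (15):
$$|\mathcal K_t[w]|\lesssim L^{-d}+L^{-d-1}\int_{B_{L/2}}|z|^{1-d}dz+L^{-d}\int_{\mathbb T_{2L}}(|w|+|w(0)|)\lesssim L^{-d}.$$
Thus $|M(L)-M(2L)|\lesssim L^{-d}$. Summing over $L,2L,4L,\dots$ and using Lemma 4 gives (5). ∎

### 3.4. From a flux representation to Theorem 2

In this subsection $d>2$ and $A$ is symmetric. Let $\square=(-\frac L2,\frac L2)^d$. For a direction $n$ and a periodic weight $\omega=\omega(x_n)$ of average one, put
$$\mathcal B_n(u^*,u):=\int_{\mathbb T}\omega\,e_n\cdot(u^*a\nabla u-u\,a\nabla u^*).\tag{16}$$
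If $u$ and $u^*$ are $a$-harmonic in a slab, this flux is the same for all $\omega$ supported in that slab.

For $z\in\square$, let $\omega\ge0$ be a smooth bump at scale $L$, supported in $\{|x_n-\frac{z_n+L}2|<\frac L8\}$. This slab stays at distance at least $L/8$ from $0$ and $z$. Define
$$H_n(z):=\big\langle\mathcal B_n\big(X^*(0)\cdot\nabla_xG(0,\cdot),\ X(z)\cdot\nabla_yG(\cdot,z)\big)\big\rangle_L .$$

**Proposition 1 (flux representation).** *We have $|H_n|\lesssim L^{1-d}$. The function $M$ is differentiable, and*
$$LM'(L)=\int_\square\partial_nc_L(z)H_n(z)\,dz+O(L^{-d-2\alpha}).\tag{17}$$

**Lemma 5 (correctors).** *We have $\|\phi_i\|_p\lesssim1$ for all $p<\infty$, and $\|E_{ij}\|_r\lesssim1$. Both fields converge to stationary fields determined by $\langle\cdot\rangle$. Moreover,*
$$\|\phi_{ij}\|_2+\|\mathcal I\phi_i\|_2+\|\mathcal I(aE_{ij})\|_2=o(L),\qquad\|\bar a-a_{\rm hom}\|_2=o(L^{-1}).$$

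**Proposition 2 (asymptotics of the flux).** *The limit $\Gamma$ exists. For large $L$ we have $L^d|H_n(z)|\lesssim1+|z|$ on $\square$. For every fixed $z$,*
$$L^dH_n(z)-\Gamma_{ijmn}\mathcal Q_{L,ijm}(z)\to0.$$

*Proof of Theorem 2.* Each product in (7) contains at most one second-order corrector. That factor is bounded and convergent in $L^2$. By Lemmas 2 and 4 and interpolation, the other factors are bounded and convergent in every $L^p$. This proves the claims on $\mathcal Q_L$.

By (3), we have $|\nabla c_L-\nabla c|\lesssim L^{-d-1-2\alpha}$ on $\square$, and $(1+|z|)|\nabla c|$ is integrable. Multiply (17) by $L^d$. Proposition 2 and dominated convergence give (8). ∎

## 4. Proofs for Theorem 1

### 4.1. Two elementary estimates

**Lemma 6 (annealed Meyers estimate).** *There is $r=r(d,\lambda)>2$ such that, for $2\le s\le r$ and all random fields $f$,*
$$\int_{\mathbb T}\|Pf\|_s^2\lesssim\int_{\mathbb T}\|f\|_s^2.\tag{18}$$
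*The same holds for $P^*$.*

*Proof.* Let $P_0$ be the orthogonal projection onto periodic gradients. It has norm one on $L^2(\mathbb T;L^2(\Omega))$. It is bounded on $L^2(\mathbb T;L^4(\Omega))$ by the vector-valued theorem on Riesz transforms [HNVW, Ch. 5]. By scaling, that bound does not depend on $L$. By Riesz–Thorin interpolation, the norm of $P_0$ on $L^2(\mathbb T;L^s(\Omega))$ tends to one as $s\downarrow2$.

Now $Pf=P_0(f+(1-a)Pf)$, and (1) gives $|1-a|\le\sqrt{1-\lambda}$. So the Neumann series converges for $s$ close to $2$. ∎

Write $h_{x,R}:=h((\cdot-x)/R)$.

**Lemma 7 (from weak to strong).**

*(i) For each $\delta>0$ there is a finite set $\mathcal H\subset C_0^\infty(B_2)^d$, depending only on $\delta,d,\lambda$, such that every $u$ that is $a$-harmonic in $B_{2R}(x)$ satisfies*
$$[\nabla u]_R(x)\le\delta[\nabla u]_{2R}(x)+R^{-d}\sum_{h\in\mathcal H}\Big|\int h_{x,R}\cdot\nabla u\Big|.\tag{19}$$

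*(ii) Let $u$ be random and $a$-harmonic in a fixed open set $D\subset\mathbb T$. Let $p\ge1$ and $\mu\ge0$. Then, for a finite set $\mathcal H$ depending only on $\mu,d,\lambda$,*
$$\sup R^\mu\big\|[\nabla u]_R(x)\big\|_p\lesssim\sum_{h\in\mathcal H}\sup R^{\mu-d}\Big\|\int h_{x,R}\cdot\nabla u\Big\|_p ,$$
*provided the left side is finite. The suprema run over all $x,R$ with $R\le L/8$ and $B_{4R}(x)\subset D$.*

*Proof.* For (i), rescale to $R=1$ and $x=0$. By Rellich's theorem, the map sending $\nabla u$ to $u$ minus its mean is compact in $L^2(B_2)$. It is therefore a norm limit of finite-rank maps. By density, their functionals can be taken to be integration against fields in $C_0^\infty(B_2)^d$. Caccioppoli's inequality now gives (19).

For (ii), cover $B_{2R}(x)$ by a bounded number of balls $B_{R/2}(x')$ with $x'\in B_{2R}(x)$. These balls take part in the supremum. So for small $\delta$, the first term on the right of (19) can be absorbed. ∎

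### 4.2. Proof of Lemma 1: Gaussian interpolation

The functional $F(g):=\xi^*\cdot\bar a\xi=L^{-d}\int E^*\cdot aE$ is $C^2$ on $C(\mathbb T)$. Differentiating the corrector equation in a direction $\gamma$ gives
$$DE[\gamma]=-P(\gamma X),\qquad D(aE)[\gamma]=\gamma X-aP(\gamma X),\tag{20}$$
and likewise for $E^*$. Since $aE$ and $a^*E^*$ are divergence-free,
$$DF[\gamma]=L^{-d}\int\gamma\,E^*\cdot a'E,\qquad \tfrac12D^2F[\gamma,\gamma]=L^{-d}\int\Big(\tfrac12\gamma^2E^*\cdot a''E-\gamma X^*\cdot P(\gamma X)\Big).$$
Both derivatives are bounded, by the energy estimate.

Let $g^0,g^1$ be independent with covariances $c^0,c^1$, and let $\gamma^0,\gamma^1$ be independent copies of them. Put $g^t=\sqrt{1-t}\,g^0+\sqrt t\,g^1$. Gaussian integration by parts gives
$$\frac d{dt}\langle F(g^t)\rangle=\tfrac12\big\langle D^2F(g^t)[\gamma^1,\gamma^1]-D^2F(g^t)[\gamma^0,\gamma^0]\big\rangle.$$
Apply (10) with $\theta=\gamma^i$, and use
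$$\langle\gamma^i(x)(\gamma^i(y)-\gamma^i(x))\rangle=c^i(y-x)-c^i(0).$$
By stationarity, the right side is $\mathcal K_t[c^1]-\mathcal K_t[c^0]$. ∎

### 4.3. Proof of Lemma 2: Moment bounds

It suffices to treat large $p$. We may thus assume that the exponent $s$ defined by $\frac1s+\frac1p=\frac12$ is at most $r$. Put $N_R:=\|[E]_R\|_p$. This is finite, because $\int_{\mathbb T}|E|^2\lesssim L^d$.

**Step 1. The left side of (13) is $\lesssim N_1\|h\|_{L^2}$.** Let $F=\int h\cdot f$. By (20), $DF[\gamma]=\int\gamma\,X\cdot Sh$. Here $Sh=-P^*h$ if $f=E$, and $Sh=h-P^*(a^*h)$ if $f=aE$. In both cases $S$ satisfies (18).

We use Pisier's inequality [Pi, Theorem 2.2]: for an independent copy $\gamma$ of $g$,
$$\|F-\langle F\rangle\|_p\le\tfrac\pi2\|DF[\gamma]\|_p.$$
Given $g$, the variable $DF[\gamma]$ is centered Gaussian. By (9) and Young's inequality, its variance is at most a constant times
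$$\int_{\mathbb T}\Big(\int_{B_1(x)}|X\cdot Sh|\Big)^2dx\lesssim\int_{\mathbb T}[Sh]_1^2[E]_1^2.$$
Let $Z$ range over random variables with $\|Z\|_s=1$. By duality, Hölder's and Minkowski's inequalities, and (18),
$$\|F-\langle F\rangle\|_p^2\lesssim\sup_Z\int_{\mathbb T}\big\langle[S(Zh)]_1^2[E]_1^2\big\rangle\lesssim N_1^2\sup_Z\int_{\mathbb T}\|S(Zh)\|_s^2\lesssim N_1^2\int_{\mathbb T}|h|^2.$$

**Step 2. Buckling.** By stationarity and covering, $N_{2R}\lesssim N_R$. Let $1\le R\le L$. Apply (19) to $u=\xi\cdot x+\phi$, with $\delta$ so small that the first term can be absorbed. Since $\langle E\rangle=\xi$, Step 1 gives
$$N_R\lesssim1+R^{-d/2}N_1.$$
Hole filling then yields
$$N_1\le CR^{d/2}+CR^{-\beta}N_1.$$
Choose $R=R_0\ge1$ with $CR_0^{-\beta}\le\frac12$. This gives $N_1\lesssim1$ if $L\ge R_0$. If $L<R_0$, the energy estimate gives the same bound.

This proves (13). The bound on $\|E\|_p$ follows from Schauder's estimate and Hölder's inequality, since $p$ is arbitrary. ∎

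### 4.4. Proof of Lemma 3: Green function bounds

**Step 1. Smooth sources.** Let $k\in\frac{2\pi}L\mathbb Z^d$ and let $b$ be a constant vector. The field $|P^*(be^{ik\cdot x})|$ is stationary. So (18) bounds its $L^r$ norm by $C|b|$ at *every* point. Summing the Fourier series, we get for smooth deterministic $h$ and every $y$
$$\|P^*h(y)\|_r\lesssim\sum_k|\hat h_k|.\tag{21}$$
For $h_{x,R}$ with $h\in C_0^\infty(B_2)^d$ and $R\le L/8$, the right side is bounded by a constant that depends only on $h$.

**Step 2. Dipoles.** The function $u=b\cdot\nabla_yG(\cdot,y)$ is $a$-harmonic in $D=\mathbb T\setminus\{y\}$. For $h$ supported in $D$, we have $\int h\cdot\nabla u=b\cdot P^*h(y)$. Apply Lemma 7(ii) with $\mu=d$ and $p=r$. Its left side is finite by Schauder theory, and its right side is bounded by Step 1. This proves (14).

**Step 3. Pointwise bound.** Let $R=|x-y|/(4\sqrt d)$. Let $\theta$ be a cut-off function for $B_R(x)$ in $B_{2R}(x)$, and put $U=B_{2R}(x)\setminus B_R(x)$. Apply (11) to unit dipoles $v^*$ at $x$ and $v$ at $y$.

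Because $j$ and $j^*$ are divergence-free, we may subtract constants from $v$ and $v^*$ on the left of (11). Poincaré's inequality on $U$ then gives
$$|b^*\cdot\nabla\nabla G(x,y)b|\lesssim\|\nabla v^*\|_{L^2(U)}\|\nabla v\|_{L^2(U)}.$$
By (14) and covering, each factor has $L^r$ norm $\lesssim R^{-d/2}$. ∎

### 4.5. Proof of Lemma 4: Limit $L\uparrow\infty$

Call a stationary field *regular* if it is the convolution of a $C_0^\infty$ function with $x\mapsto\Phi(g(\cdot+x))$, where $\Phi$ is bounded and continuous for locally uniform convergence. A regular field can be evaluated on $g_L$, where it is periodic. It then converges boundedly as $L\uparrow\infty$, together with its derivatives, at every point.

Regular fields are dense in $L^2$. Approximating $f$ by them and using stationarity gives $f_L(x)\to f(x)$ for every $x$.

The whole-space ensemble is ergodic, because $c$ vanishes at infinity. By Weyl's decomposition [JKO, Ch. 7], the stationary $L^2$ vector fields are the orthogonal sum of three spaces:

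- the constants;
- the closure of $\{\nabla u\}$, with $u$ regular;
- the closure of $\{\nabla\cdot\sigma\}$, with $\sigma$ regular and skew-symmetric.

Given $\delta>0$, we can therefore find regular $u,\sigma$ and a constant $b$ with
$$\|\nabla u-Pf\|_2+\|a\nabla u-f-\nabla\cdot\sigma-b\|_2<\delta.$$
For large $L$, the second norm is still less than $\delta$ when evaluated on $g_L$ and $f_L$. The field $\nabla\cdot\sigma+b$ is divergence-free. So the energy estimate on $\mathbb T_L$ and stationarity give
$$\|\nabla u(g_L)-Pf_L\|_2\le\delta/\lambda.$$
Hence $Pf_L\to Pf$.

Similarly, by ergodicity each component of $f$ is within $\delta$ of $b+\nabla\cdot\tau$, with $b$ constant and $\tau$ regular. On $L^2(\mathbb T_L)$, the operator $\mathcal I$ has norm at most $L$, and $\mathcal I\nabla\cdot$ has norm one. So $\|\mathcal If_L\|_2\le\delta L+C_\delta$ for large $L$. ∎

This completes the proof of Theorem 1.

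## 5. Proofs for Theorem 2

Throughout this section, $d>2$ and $a=a^*$.

### 5.1. Proof of Proposition 1: Flux representation

**Step 1. Size of the flux.** By (14), the gradient of a unit dipole has root mean square $\lesssim L^{-d}$ over the slab, in $L^r$.

Choose $h$ with $\nabla\cdot h=1-\omega$, smooth at scale $L$ and of size $L$. Then $\int\omega\,\nabla_yG(\cdot,y)=P^*h(y)$. By (21), the $\omega$-average of the dipole is $\lesssim L^{1-d}$ in $L^r$. By Poincaré's inequality, so is its root mean square over the slab. Lemma 2 and $r>2$ now give $|H_n|\lesssim L^{1-d}$.

**Step 2. Differentiation.** By dilation invariance, $M(sL)$ is the expectation of $\xi^*\cdot\bar a\xi$ for the covariance $c^s:=c_{sL}(s\,\cdot)$ on the fixed torus $\mathbb T_L$. Apply Lemma 1 to $c^1$ and $c^s$.

By (3), the quotients $(c^s-c^1)/(s-1)$ are uniformly Lipschitz. As $s\to1$ they converge uniformly to
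$$W(z):=\sum_k(z+Lk)\cdot\nabla c(z+Lk).$$
The interpolating laws converge weakly in $C^{1/2}(\mathbb T)$, with bounded moments. By Schauder theory, their $\kappa$ and $K(z)$ converge to those of $\langle\cdot\rangle_L$. With (15), dominated convergence gives $LM'(L)=\mathcal K[W]$.

On $\square$ write
$$W=z\cdot\nabla c_L+w,\qquad w:=L\sum_kk\cdot\nabla c(\cdot+Lk).$$
By (3), $|w|+L|\nabla w|\lesssim L^{-d-2\alpha}$ on $\square$. Hence, by (15),
$$LM'(L)=-\int_\square\partial_nc_L(z)\,z_nK(z)\,dz+O(L^{-d-2\alpha}).$$
It remains to prove
$$\int_\square\partial_nc_L(z)\big(H_n(z)+z_nK(z)\big)\,dz=0.\tag{22}$$

**Step 3. The kernel of the total flux.** Let $f^*,f$ be supported in balls of radius $L/100$ around points $x_0,y_0$ with $y_0-x_0\in\overline\square$. Take $\omega$ as in the definition of $H_n(y_0-x_0)$, shifted by $x_0$. Use (11) with the periodic $\theta$ for which $\nabla\theta=(1-\omega)e_n$. On the supports, $\theta(y)-\theta(x)=y_n-x_n$. Therefore
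$$\int_{\mathbb T}e_n\cdot\mathcal W=\iint f^*(x)\cdot N_n(x,y)f(y)\,dx\,dy,$$
where, for $y-x\in\square$,
$$N_n(x,y):=\mathcal B_n\big(\nabla_xG(x,\cdot),\nabla_yG(\cdot,y)\big)+(y_n-x_n)\nabla\nabla G(x,y).$$
By a partition of unity, this holds for all $f,f^*\in L^2$.

Now let $\gamma$ be an independent copy of $g$. Choose $f^*=\gamma X^*$ and $f=\partial_n\gamma\,X$, and sum over $n$. We have $\langle\gamma(x)\partial_n\gamma(y)\rangle=\partial_nc_L(y-x)$. So the expectation of $\int e_n\cdot\mathcal W$ is $L^d$ times the left side of (22).

Write $q=aE$ and $q^*=aE^*$. By (20), the same expectation equals
$$\Big\langle\int_{\mathbb T}D\phi^*[\gamma]\,Dq_n[\partial_n\gamma]-D\phi[\partial_n\gamma]\,Dq_n^*[\gamma]\Big\rangle.\tag{23}$$

**Step 4. The expression (23) vanishes.** We may replace $g$ and $\gamma$ by their Fejér means, since these converge in $C^{1/2}\cap H^1$ with bounded moments. The Gaussian space is then finite-dimensional.

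Shift covariance gives $Dq_n[\partial_ng]=\partial_nq_n=\nabla\cdot q=0$. Hence, by Gaussian integration by parts,
$$0=\Big\langle\int\phi^*Dq_n[\partial_ng]\Big\rangle=\Big\langle\int D\phi^*[\gamma]\,Dq_n[\partial_n\gamma]\Big\rangle+\Big\langle\int\phi^*D^2q_n[\gamma,\partial_n\gamma]\Big\rangle.$$
The last term is zero, because $D^2q_n$ is symmetric while $\langle\gamma(x)\partial_n\gamma(y)\rangle$ is antisymmetric in $(x,y)$. So the first term of (23) vanishes.

The same antisymmetry lets us exchange $\gamma$ and $\partial_n\gamma$ in the second term of (23), at the cost of a sign. That term then vanishes because $\nabla\cdot q^*=0$. ∎

### 5.2. Proof of Lemma 5: Correctors

The kernel of $\mathcal I$ is $O(|x|^{1-d})$ on $\square$, and it converges to the whole-space kernel as $L\uparrow\infty$. Since $d>2$, its $L^2$ norm outside $B_R$ is $O(R^{1-d/2})$.

Let $f_L$ be a component of $\nabla\phi_i$ or of $aE_i-\langle aE_i\rangle$. Split the convolution $\mathcal If_L(0)$ at $|x|=R$.

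- By (13), the outer part is $O(R^{1-d/2})$ in every $L^p$.
- By Lemmas 2 and 4, the inner part is bounded in every $L^p$ and converges in $L^2$, for fixed $R$.

Hence $\phi_i=\mathcal I\cdot\nabla\phi_i$ and $\tau_{ij}:=\mathcal I(e_j\cdot aE_i)$ are bounded in every $L^p$. They converge to stationary fields defined from $\langle\cdot\rangle$ alone.

Equation (6) reads
$$\nabla\phi_{ij}=-P(\phi_iae_j+\tau_{ij}).$$
By (18) this field is bounded in $L^r$, and by Lemma 4 it converges. The three $o(L)$ bounds follow from Lemma 4, since $\phi_{ij}=\mathcal I\cdot\nabla\phi_{ij}$.

Finally, (13) with constant $h$ and Theorem 1 give $\|\bar a-a_{\rm hom}\|_2\lesssim L^{-d/2}=o(L^{-1})$. ∎

### 5.3. Proof of Proposition 2: Asymptotics of the flux

For $|z|\ge L/100$ the required bound follows from Proposition 1. So let $|z|<L/100$.

We rescale to the unit torus and put $\varepsilon=1/L$. The coefficients, the correctors and the fields $X,Y,\pi$ are now evaluated at $x/\varepsilon$. The poles become $0$ and $y=\varepsilon z$, and
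$$H_n(z)=\varepsilon^{d-1}\langle\mathcal B_n(v^*,v)\rangle$$
for the corresponding dipoles $v^*,v$ on the unit torus. We may take $\omega$ supported in $\Sigma=\{\frac38<x_n<\frac58\}$.

Let $G\psi$ be the solution of mean zero with source $\psi-\int\psi$. We write $\bar G$ and $\bar{\mathcal B}_n$ for the analogous objects with coefficient $a_{\rm hom}$. All error terms below are uniform in $z$.

**Step 1. Two-scale expansion for smooth sources.** Let $\psi,\zeta$ be smooth and deterministic. Put $u=G\psi$ and $\bar u=\bar G\psi$. We claim that, at every point,
$$\|u-\bar u-\varepsilon\phi_i\partial_i\bar u\|_2+\|\nabla u-E_i\partial_i\bar u-\varepsilon E_{ij}\partial_{ij}\bar u\|_2\le o(\varepsilon)\|\psi\|_{C^{d+3}},\tag{24}$$
and that
$$\Big\|\int\zeta(u-\bar u)\Big\|_2\le o(\varepsilon)\|\psi\|_{C^{d+3}}\|\zeta\|_{C^1}.\tag{25}$$

Let $U=\bar u+\varepsilon\phi_i\partial_i\bar u+\varepsilon^2\phi_{ij}\partial_{ij}\bar u$. Then
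$$\nabla U=E_i\partial_i\bar u+\varepsilon E_{ij}\partial_{ij}\bar u+\varepsilon^2\phi_{ij}\nabla\partial_{ij}\bar u.$$
By (6),
$$\nabla\cdot a\nabla(U-u)=\nabla\cdot\big((\bar a-a_{\rm hom})\nabla\bar u+\varepsilon^2\phi_{ij}a\nabla\partial_{ij}\bar u\big)+\varepsilon\,(e_k\cdot aE_{ij})\,\partial_{ijk}\bar u .$$

Write $e_k=E_k-\nabla\phi_k$. Using $a=a^*$ and the two corrector equations, we find the classical identity
$$\int e_k\cdot aE_{ij}=\int\big(\phi_i\,e_j\cdot aE_k-\phi_k\,e_j\cdot aE_i\big).$$
This average is antisymmetric in $i,k$, so it does not contribute against $\partial_{ijk}\bar u$. The remaining part of $e_k\cdot aE_{ij}$ equals $\varepsilon\nabla\cdot\pi_{ijk}$, where $\pi_{ijk}=\mathcal I(e_k\cdot aE_{ij})$.

By Lemma 5, the right side of the equation for $U-u$ is therefore $o(\varepsilon)\|\bar u\|_{C^4}$ in $L^2(\Omega;H^{-1})$. Lemma 5 also gives
$$\Big\|\int\zeta\phi_i\Big\|_2=\varepsilon\Big\|\int\nabla\zeta\cdot\mathcal I\phi_i\Big\|_2\le o(1)\|\zeta\|_{C^1},\tag{26}$$
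which controls the mean of $U-u$. By the energy estimate, $U-u$ is $o(\varepsilon)\|\bar u\|_{C^4}$ in $L^2(\Omega;H^1)$.

For $\psi=e^{2\pi ik\cdot x}$, the fields $|U-u|$ and $|\nabla(U-u)|$ are stationary. So the bound holds at every point, in the form $o(\varepsilon)|k|^2$. Summing the Fourier series and using $\|\phi_{ij}\|_2=o(L)$ proves (24). Then (25) follows from (26).

**Step 2. The flux for smooth sources.** Let $\psi,\psi^*$ have mean zero and be supported in $B_{1/50}$. Let them range over a bounded subset of $C^\infty$. We claim
$$\big\|\mathcal B_n(G\psi^*,G\psi)-\bar{\mathcal B}_n(\bar G\psi^*,\bar G\psi)\big\|_2=o(\varepsilon).\tag{27}$$

Write $u=G\psi$ and $u^*=G\psi^*$, with homogenized counterparts $\bar u$ and $\bar u^*$. Let $\chi(x_n)$ be a smooth cut-off, equal to one on $\Sigma$ and supported in $\{\frac14\le x_n\le\frac34\}$. Put
$$F=-\nabla\cdot a_{\rm hom}\nabla(\chi\bar u),\qquad\tilde u=GF+\int\chi\bar u.$$
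Let $\Sigma_0=\{\frac18<x_n<\frac14\}$ and $\Sigma_1=\{\frac14\le x_n\le\frac38\}$. The function $F$ vanishes on $\Sigma_0$ and on $\Sigma$.

The expansion (24) is local in $\bar u$. Applied to $\psi$ and to $F$, it shows that in $L^2(\Omega)$,
$$\|\tilde u-u\|_{H^1(\Sigma)}+\|\tilde u\|_{H^1(\Sigma_0)}=o(\varepsilon).$$
On $\Sigma_0\cup\Sigma_1\cup\Sigma$, the field $u^*a\nabla\tilde u-\tilde u\,a\nabla u^*$ has divergence $-Fu^*$. Compare its fluxes through $\Sigma$ and through $\Sigma_0$. Since $u^*$ is deterministically bounded in $H^1$, we obtain
$$\mathcal B_n(u^*,u)=-\int_{\Sigma_1}Fu^*+o(\varepsilon)\qquad\text{in }L^2(\Omega).$$
For $a_{\rm hom}$, the same computation gives exactly $\bar{\mathcal B}_n(\bar u^*,\bar u)=-\int_{\Sigma_1}F\bar u^*$. The function $F\mathbf 1_{\Sigma_1}$ is smooth, so (25) yields (27).

**Step 3. Replacing a dipole by a smooth source.** Choose a smooth function $\rho$ of $x\cdot a_{\rm hom}^{-1}x$, supported in $B_{1/100}$ and of integral one. Convolution with $\rho$ reproduces $a_{\rm hom}$-harmonic functions. For $y\in B_{1/100}$, put
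$$V_j^y=\partial_{y_j}G[\rho(\cdot-y)],\qquad V_{jm}^y=\partial_{y_j}\partial_{y_m}G[\rho(\cdot-y)],$$
$$\mathcal R^y:=\nabla_yG(\cdot,y)-E_j(y)V_j^y-\varepsilon E_{jm}(y)V_{jm}^y.$$
We claim that for every $1\le p<2$,
$$\big\|\,\|\mathcal R^y\|_{H^1(\Sigma)}\big\|_p=o(\varepsilon).\tag{28}$$

The function $\mathcal R^y$ is $a$-harmonic in $D=\mathbb T_1\setminus\overline B_{1/50}$. Let $\psi\in C_0^\infty(D)$, and put $u=G\psi$ and $\bar u=\bar G\psi$. Then $\nabla\bar u$ is $a_{\rm hom}$-harmonic in $B_{1/50}$, so $\rho$ reproduces it near $y$. By the symmetry of $G$, with the right side evaluated at $y$,
$$\int\psi\,\mathcal R^y=\big(\nabla u-E_j\partial_j\bar u-\varepsilon E_{jm}\partial_{jm}\bar u\big)-E_j\,\partial_j\rho*(u-\bar u)-\varepsilon E_{jm}\,\partial_{jm}\rho*(u-\bar u).$$
Each of the three terms is $o(\varepsilon)\|\psi\|_{C^{d+3}}$ in $L^p$:

- For the first, use (24).
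- For the second, use (25) and Lemma 2.
- For the third, note that $\partial_{jm}\rho*(u-\bar u)$ is deterministically bounded by $C\|\psi\|_{C^0}$. By (25) and interpolation it is $o(1)\|\psi\|_{C^{d+3}}$ in every $L^s$ with $s<\infty$. Now use $\|E_{jm}\|_2\lesssim1$.

Take $\psi=\nabla\cdot h_{x,R}$, for which $\|\psi\|_{C^{d+3}}\lesssim R^{-d-4}$. Apply Lemma 7(ii) with $\mu=2d+4$. Its left side is finite by (14) and the energy estimate. This bounds $\nabla\mathcal R^y$ on $\Sigma$. The choice $\psi=\omega$ bounds the mean, and (28) follows.

**Step 4. The lattice sum.** Let $G_T^{\rm per}=\sum_kG_T(\cdot+k)$, and let $x,y\in B_{1/100}$. We claim
$$\bar{\mathcal B}_n\big(G_T^{\rm per}(\cdot-x),G_T^{\rm per}(\cdot-y)\big)=\sum_{k\ne0}k_nG_T(y-x+k)=:\Lambda_{T,n}(y-x).\tag{29}$$
Unfold the first argument. This turns the left side into an integral over $\mathbb R^d$ of the Wronskian of $G_T(\cdot-x)$ and $G_T^{\rm per}(\cdot-y)$. The divergence of that Wronskian is
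$$G_T^{\rm per}(x-y)\,\delta_x-\sum_kG_T(y+k-x)\,\delta_{y+k}.$$
Test it with the primitive of $\omega$ that equals $k_n$ on $B_{1/50}(k)$. This gives (29).

As $T\uparrow\infty$, the Fourier series show that $\nabla G_T^{\rm per}\to\nabla\bar G$ in distributions. By interior regularity, the convergence is smooth away from $\mathbb Z^d$. Differentiating (29) in $x$ and in $y$, we conclude that $\partial_{ij}\Lambda_{T,n}$ converges in $C^\infty(B_{1/100})$ to some function $\Lambda_{ijn}$.

This function is odd, by the substitution $k\mapsto-k$. Moreover $\partial_m\Lambda_{ijn}(0)=\Gamma_{ijmn}$. In particular, $\Gamma$ exists.

**Step 5. Conclusion.** By Step 3, we have $v=\tilde v+X(y)\cdot\mathcal R^y$, where
$$\tilde v=Y_j(y)V_j^y+\varepsilon Y_{jm}(y)V^y_{jm}.$$
We decompose $v^*$ at the pole $0$ in the same way.

The functions $v,v^*,\tilde v,\tilde v^*$ are bounded in $L^s(\Omega;H^1(\Sigma))$ for some $s>2$. For the dipoles this is Step 1 of Subsection 5.1. For $\tilde v$ and $\tilde v^*$ it follows from Lemmas 2 and 5. So (28) and Hölder's inequality give
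$$\langle\mathcal B_n(v^*,v)\rangle=\langle\mathcal B_n(\tilde v^*,\tilde v)\rangle+o(\varepsilon).$$

Expand the right side into four terms. The $V$'s are deterministically bounded in $H^1$, so the term with two second-order correctors is $O(\varepsilon^2)$. In the other three terms, the random prefactors are bounded in $L^2$. By (27), we may replace the fluxes there by their homogenized counterparts.

On $\Sigma$, the homogenized counterparts of $V_j^y$ and $V^y_{jm}$ are $\partial_{y_j}\bar G(\cdot-y)$ and $\partial_{y_j}\partial_{y_m}\bar G(\cdot-y)$, by the mean value property of $\rho$. Their fluxes are thus given by Step 4, where each $x$-derivative produces a minus sign. Writing the $Y$'s in the original variables again, we obtain
$$\langle\mathcal B_n(v^*,v)\rangle=-\langle Y_i^*(0)Y_j(z)\rangle_L\,\Lambda_{ijn}(\varepsilon z)+\varepsilon\big\langle Y_{im}^*(0)Y_j(z)-Y_i^*(0)Y_{jm}(z)\big\rangle_L\,\partial_m\Lambda_{ijn}(\varepsilon z)+o(\varepsilon).$$

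Recall that $L^dH_n(z)=\varepsilon^{-1}\langle\mathcal B_n(v^*,v)\rangle$. Since $\Lambda_{ijn}$ is smooth and odd, this is $O(1+|z|)$. For fixed $z$ it equals $\Gamma_{ijmn}\mathcal Q_{L,ijm}(z)+o(1)$. ∎
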